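\documentclass[twocolumn,letter]{jpsj3}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal Efficiency of Autonomous Free Energy Transduction with a Shared Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We ask how efficiently an autonomous chemical machine can bring $n$ molecules from their equilibrium distribution $p$ to a distribution $q$.
Kawaguchi and Sano showed that direct coupling to a chemical bath loses $D(p\|q)$ per molecule.
We let the coupling be scheduled by an arbitrary Markov controller, which receives no feedback and whose own dissipation is counted.
When the molecules are collected at an exponentially distributed time, we find the least loss exactly for every $n$.
It equals the Kawaguchi--Sano value for small ensembles and $2\sqrt n L+\log n+O(1)$ for large ones, where $L$ is the Fisher distance between $p$ and $q$.
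When they are collected at a fixed time, we prove that the least loss is $2\sqrt n L$ to leading order, whatever the kinetics, and that no network without feedback loops loses less than $\sqrt{2n}L$ to the same order.}

\kword{chemical coupling, efficiency bound, stochastic thermodynamics, thermodynamic length, autonomous control}

\begin{document}
\maketitle

\textit{Introduction.}---A molecular machine has no experimenter to turn its parameters. Its rates are constant in time, and any schedule that it follows must be generated, and paid for, by further reactions. It is therefore not clear how close such a machine can come to the quasi-static limit of stochastic thermodynamics~\cite{seifert}.

Kawaguchi and Sano~\cite{ks} answered this question for a system that is coupled directly to a chemical bath and relaxes, under detailed balance, from $p$ to $q$. With $D$ the relative entropy, the free energy gain $\Delta F$ and the free energy cost $\Delta F_c$ obey
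\begin{equation}
\sigma_f\equiv\frac{\Delta F}{\Delta F_c}\le\frac{D(q\|p)}{D(q\|p)+D(p\|q)}. \label{eq:ks}
\end{equation}
Shiraishi and Saito~\cite{ss} later proved that a relaxation stopped at any finite time also produces an entropy of at least $D(p\|q)$. However, one regulator may serve many molecules and expose them to a succession of baths. Relative entropy bounds say little about this situation: we will see that, applied to all $n$ molecules together, they allow a total loss of order $\log n$.

The closest work on such regulators is that of Machta~\cite{machta}. He considered a control parameter that performs a biased walk along a track, with the system equilibrating after every step. Optimizing the bias and the step size, he obtained a dissipation of twice the thermodynamic length~\cite{crooks}, noted that it grows as the square root of the system size, and asked how general this bound is. Bryant and Machta~\cite{bm} added the effect of finite speed for cyclic drift-diffusion control in linear response. Related studies treat noisy protocols without their cost~\cite{large}, and steady-state second laws that include it~\cite{bs}. These works do not optimize over general controllers or general kinetics.

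In this letter, we carry out that optimization. We obtain the exact generalization of Eq.~(\ref{eq:ks}) for every $n$ (Eqs.~(\ref{eq:exact}) and (\ref{eq:eff})), and a fixed-time bound that is sharp to leading order (Eq.~(\ref{eq:fixed})). The leading term and the use of a biased walk to reach it are Machta's. The new results are that no controller does better, the exact optimum at finite $n$, and a bound for all feed-forward networks (Eq.~(\ref{eq:ff})).

\textit{Efficiency with a shared controller.}---We measure energies in units of the thermal energy $\beta^{-1}$. Each of $n$ molecules has states $i=1,\dots,N$ with energies $U_i$, and starts independently in $p_i\propto e^{-U_i}$. The controller has finitely many states $y$ with energies $E_y$. It starts in an arbitrary distribution $\rho_0$, independently of the molecules, and jumps at constant rates $k_{yy'}$. While it is in state $y$, each molecule jumps at constant rates $w^y_{ij}$. Every transition has a reverse, and
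\begin{align}
\log(k_{yy'}/k_{y'y})&=E_y-E_{y'}+\mu_{yy'},\nonumber\\
\log(w^y_{ij}/w^y_{ji})&=U_i-U_j+\mu^y_{ij},
\end{align}
where $\mu$ is the free energy drawn from the chemical baths in the jump. Thus the controller is a catalyst that selects reactions and receives no feedback. We assume neither detailed balance nor a separation of time scales. Parallel channels, such as uncoupled leaks, may be merged into one, since by the log-sum inequality this can only lower the cost.

The molecules are read out at a time $T$, at which each must have the distribution $q\ne p$, with all $q_i>0$. We treat a \emph{fixed} time $T=\tau$, and a \emph{memoryless} readout, in which $T$ is independent of the machine and exponentially distributed with some rate $\kappa$. The latter requires no external clock. The setting of Ref.~\cite{ks} is a one-state controller, with $T$ much longer than the relaxation time.

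The gain is $\Delta F=nD(q\|p)$; correlations are not credited, as the molecules are to be used separately. The cost $\Delta F_c$ is the mean free energy drawn from all baths, plus the decrease of the controller's free energy $\sum_y\rho(y)E_y-S(\rho)$, where $S$ is the Shannon entropy. We call $\cW=\Delta F_c-\Delta F$ the loss.

The results involve the Fisher distance
\begin{equation}
d(r,r')=2\arccos\sum_i\sqrt{r_ir'_i},\qquad L=d(p,q),
\end{equation}
which is the geodesic distance of the metric $\sum_i dr_i^2/r_i$. Jensen's inequality gives
\begin{equation}
D(r\|r')\ge-2\log\cos(d/2)\ge d^2/4, \label{eq:Dd}
\end{equation}
and $D=\frac12d^2[1+O(d)]$ away from the boundary of the simplex. Let $\lambda$ and $\nu$ be finitely supported probability measures on the open simplex. We write $d_W(\lambda,\nu)$ for their Wasserstein distance, the least mean of $d$ over all couplings. By Kantorovich--Rubinstein duality~\cite{villani}, it is the supremum of $\langle\varphi\rangle_\nu-\langle\varphi\rangle_\lambda$ over 1-Lipschitz functions $\varphi$.

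For the memoryless readout, the infimum of the loss over all machines is
\begin{align}
\cW_n&=\inf_{\lambda,\nu:\ \langle r\rangle_\nu=q}\cF(\lambda,\nu),\label{eq:exact}\\
\cF&=D(\lambda\|\nu)+2\sqrt n\,d_W(\lambda,\nu)\nonumber\\
&\quad+n\langle D(p\|r)\rangle_\lambda+n\langle D(r\|q)\rangle_\nu .\nonumber
\end{align}
The best possible efficiency bound is therefore
\begin{equation}
\sigma_f\le\frac{D(q\|p)}{D(q\|p)+\cW_n/n}. \label{eq:eff}
\end{equation}
With $\chi^2=\sum_i(p_i-q_i)^2/q_i$, we have
\begin{align}
\cW_n&=nD(p\|q)\quad\text{if $n=1$ or $n\chi^2\le4$},\label{eq:small}\\
\cW_n&=2\sqrt nL+\log[nD(p\|q)]-1+o(1),\label{eq:large}
\end{align}
the latter as $n\to\infty$. So no controller beats Eq.~(\ref{eq:ks}) for a small ensemble, whereas a large ensemble approaches unit efficiency. If each molecule jumps $A$ times on average, the bound strengthens to
\begin{equation}
\cW\ge\cW_n+2nv\,\mathrm{artanh}(v/A), \label{eq:act}
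\end{equation}
where $v=\frac12\sum_i|p_i-q_i|$. For $n=1$ this is attained at every $A>v$, which gives the exact correction to Eq.~(\ref{eq:ks}) at finite activity for this readout.

For a readout at any fixed time, every machine obeys
\begin{equation}
\cW\ge2L\sqrt{n-K}-12-\frac nK\bigl[1+\log(4+\cW)\bigr] \label{eq:nonasym}
\end{equation}
for each integer $1\le K\le n$. The infimum over machines satisfies
\begin{equation}
-O\bigl(n^{1/4}\sqrt{\log n}\bigr)\le\inf\cW-2\sqrt nL\le O(\log n). \label{eq:fixed}
\end{equation}
Hence the optimal efficiency is $1-2L/[\sqrt nD(q\|p)]$ to leading order. Finally, suppose that the molecules may also catalyze one another, with the rates of molecule $a$ depending arbitrarily on $y$ and on the states of molecules $1,\dots,a-1$. Every such feed-forward network obeys, at fixed time,
\begin{equation}
\cW^2\ge2nL^2-O(n^{7/8}). \label{eq:ff}
\end{equation}
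The constants in the lower bounds of Eqs.~(\ref{eq:fixed}) and (\ref{eq:ff}) do not depend on $N$, $p$, $q$, or the machine.

\textit{Decomposition of the loss.}---We begin with an identity for a Markov chain with rates $R_{zz'}$, from which unreachable states have been removed. Let $P_0$ and $P_T$ be its initial and readout distributions, and $\bar P(z)$ the mean time spent in $z$ divided by $\langle T\rangle$. The mean number of jumps $z\to z'$ is $\Phi_{zz'}=\langle T\rangle\bar P(z)R_{zz'}$, and
\begin{equation}
P_T(z)-P_0(z)=\sum_{z'}(\Phi_{z'z}-\Phi_{zz'}). \label{eq:bal}
\end{equation}
The entropy production is $\Sigma=\sum\Phi_{zz'}\log(R_{zz'}/R_{z'z})+S(P_T)-S(P_0)$. Expressing $R$ through $\Phi$ and using Eq.~(\ref{eq:bal}), we find
\begin{align}
\Sigma&=\Lambda+D(P_0\|\bar P)-D(P_T\|\bar P),\label{eq:id}\\
\Lambda&=\sum_{z,z'}\Phi_{zz'}\log(\Phi_{zz'}/\Phi_{z'z})\ge0.\nonumber
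\end{align}
For the memoryless readout, $P_T=\bar P$. For a fixed time, $\Sigma$ is the time integral of the same expression as $\Lambda$ in the instantaneous fluxes, so the log-sum inequality gives $\Sigma\ge\Lambda$.

Let $\Sigma_Y$ be the entropy production of the controller alone, and $Q$ the mean heat released by one molecule. Conservation of energy gives
\begin{equation}
\cW=\Sigma_Y+ns,\qquad s=Q+S(q)-S(p). \label{eq:split}
\end{equation}
Consider the pair formed by one molecule and the controller, as in the thermodynamics of bipartite systems~\cite{hbs,he}. Write $\bar P(i,y)=\bar\rho(y)r_y(i)$ and $P_T(i,y)=\rho_T(y)r^T_y(i)$, and define
\begin{align}
V&=\sum_{y,y'}\Phi_{yy'}D(r_y\|r_{y'}),\nonumber\\
\alpha_0&=\sum_y\rho_0(y)D(p\|r_y),\nonumber\\
\alpha_T&=\sum_y\rho_T(y)D(r^T_y\|q),\nonumber\\
\eta&=\sum_y\rho_T(y)D(r^T_y\|r_y).
\end{align}
The entropy production of the pair is $\Sigma_Y+s-\alpha_T$. Since the controller's rates do not depend on $i$, the pair has $\Lambda=\Lambda_Y+V+\Lambda_X$, where $\Lambda_Y$ belongs to the controller alone and $\Lambda_X\ge0$ collects the jumps of the molecule. Subtracting Eq.~(\ref{eq:id}) for the controller from that for the pair, we obtain
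\begin{equation}
s=V+\Lambda_X+\alpha_0+\alpha_T-\eta. \label{eq:s}
\end{equation}

Next we bound $\Lambda_YV$ from below. Take one edge of the controller, with jump numbers $\Phi,\Phi'$ and conditional distributions $r,r'$ at its ends. Along $r(u)=(1-u)r+ur'$, let $g(u)=\sum_i(r'_i-r_i)^2/r_i(u)$ and $h(u)=u\Phi+(1-u)\Phi'$. Differentiation in $u$ shows that $D(r\|r')=\int_0^1ug\,du$ and $D(r'\|r)=\int_0^1(1-u)g\,du$. Therefore
\begin{align}
\Phi D(r\|r')+\Phi'D(r'\|r)&=\int_0^1hg\,du,\nonumber\\
(\Phi-\Phi')\log\frac{\Phi}{\Phi'}&=\int_0^1\frac{(\Phi-\Phi')^2}{h}\,du .
\end{align}
Also $d(r,r')\le\int_0^1\sqrt g\,du$. The Cauchy--Schwarz inequality, applied to the integral and the sum over edges together, gives $\sum|\Phi-\Phi'|\,d(r,r')\le\sqrt{\Lambda_YV}$. This adapts the logarithmic-mean argument used for speed limits~\cite{vs}. Now let $\lambda$ and $\nu$ be the images of $\rho_0$ and $\rho_T$ under $y\mapsto r_y$. Multiplying Eq.~(\ref{eq:bal}) by $\varphi(r_y)$ for a 1-Lipschitz $\varphi$ and summing over $y$, we conclude that
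\begin{equation}
d_W(\lambda,\nu)\le\sqrt{\Lambda_YV}. \label{eq:transport}
\end{equation}

To construct good machines we use fast molecules. Fix a controller and points $\pi_y$ in the open simplex with $\sum_y\rho_T(y)\pi_y=q$. Take $w^y_{ij}=\Gamma\pi_y(j)$, so that a molecule is resampled from $\pi_y$ at rate $\Gamma$. As $\Gamma\to\infty$, both $r_y$ and $r^T_y$ tend to $\pi_y$. The remaining error in the final marginal is removed by adding one vanishing vector to all $\pi_y$, which shifts the marginal by that vector times the probability of at least one resampling. The heat along a trajectory is the total change of $\log\pi_y(i)$, minus its changes at the jumps of the controller. Averaging this, we find
\begin{equation}
s\to V+\alpha_0+\alpha_T,\quad\text{evaluated at } r_y=r^T_y=\pi_y. \label{eq:fast}
\end{equation}

\textit{Memoryless readout.}---Here $\rho_T=\bar\rho$ and $r^T_y=r_y$, so $\eta=0$ and $\langle r\rangle_\nu=q$. Equations~(\ref{eq:id}), (\ref{eq:split}), and (\ref{eq:s}) give
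\begin{equation}
\cW=D(\rho_0\|\bar\rho)+\Lambda_Y+n(V+\alpha_0+\alpha_T+\Lambda_X).
\end{equation}
Data processing gives $D(\rho_0\|\bar\rho)\ge D(\lambda\|\nu)$, and Eq.~(\ref{eq:transport}) gives $\Lambda_Y+nV\ge2\sqrt n\,d_W$. Hence $\cW\ge\cF(\lambda,\nu)+n\Lambda_X$, which proves the lower bound in Eq.~(\ref{eq:exact}).

For the converse, take $\lambda,\nu$ with finite $\cF$, and an optimal coupling $\gamma$. Introduce one controller state, with $\pi_y=r$, for each point $r$ in the support of $\nu$. For each pair $r\ne r'$ with $\gamma=\gamma(r,r')>0$ and $d=d(r,r')$, join the two states by a new chain of $m$ edges, whose points $\pi_y$ divide the geodesic evenly. On each edge assign the forward and backward jump numbers
\begin{equation}
\Phi=\frac{\gamma}{1-e^{-f}},\quad \Phi'=\frac{\gamma}{e^f-1},\quad f=\frac{\sqrt n\,d}{m}.
\end{equation}
The chain carries the net current $\gamma$. It contributes $m\gamma f=\sqrt n\gamma d$ to $\Lambda_Y$. To $nV$ it contributes $nm\gamma\coth(f/2)\,(d^2/2m^2)[1+O(1/m)]$, which also tends to $\sqrt n\gamma d$.

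It remains to realize these numbers with finite rates. Add one isolated state, and let $\omega$ be a positive distribution on it and on the interior states of the chains. Giving the isolated state most of the weight, we can choose its point so that $\sum_y\omega(y)\pi_y=q$. Multiply all jump numbers by $1-\epsilon$, and set
\begin{equation}
\rho_0=(1-\epsilon)\lambda+\epsilon\omega,\quad\bar\rho=(1-\epsilon)\nu+\epsilon\omega,
\end{equation}
with rates $k_{yy'}=\kappa\Phi_{yy'}/\bar\rho(y)$. Then $\bar\rho$ solves Eq.~(\ref{eq:bal}) with $P_T=\bar P$. That linear equation has a unique solution, so $\bar\rho$ is the readout distribution. Moreover $D(\rho_0\|\bar\rho)=(1-\epsilon)D(\lambda\|\nu)$. Taking $\Gamma\to\infty$, $\epsilon\to0$, and $m\to\infty$ in this order, Eq.~(\ref{eq:fast}) gives $\cW\to\cF(\lambda,\nu)$. This completes the proof of Eq.~(\ref{eq:exact}).

We turn to Eq.~(\ref{eq:small}). The choice $\lambda=\nu=\delta_q$ gives $\cF=nD(p\|q)$. For $n=1$ this is optimal, because $D(\lambda\|\nu)+\langle D(p\|r)\rangle_\lambda$ is the relative entropy between the joint laws $\lambda(r)p_i$ and $\nu(r)r_i$, whose marginals are $p$ and $q$. For $n\chi^2\le4$, consider $\psi(r)=2n\sum_i(p_i-q_i)\sqrt{r_i/q_i}$. Its Lipschitz constant is at most $n\chi\le2\sqrt n$, so
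\begin{equation}
2\sqrt n\,d_W\ge\langle\psi\rangle_\lambda-\langle\psi\rangle_\nu .
\end{equation}
Applying $\log x\le x-1$ to $x=\sqrt{r_i/q_i}$ gives
\begin{equation}
n\langle D(p\|r)\rangle_\lambda\ge nD(p\|q)-\langle\psi\rangle_\lambda .
\end{equation}
Since $\langle r\rangle_\nu=q$ and $\sum_i(\sqrt{r_i}-\sqrt{q_i})^2\le D(r\|q)$,
\begin{align}
\langle\psi\rangle_\nu&=n\sum_i(q_i-p_i)\bigl\langle(\sqrt{r_i/q_i}-1)^2\bigr\rangle_\nu\nonumber\\
&\le n\langle D(r\|q)\rangle_\nu .
\end{align}
The three inequalities together give $\cF\ge nD(p\|q)$.

For Eq.~(\ref{eq:large}), note that $d(p,\cdot)$ is bounded, and smooth near $q$. By Pinsker's inequality, there are a vector $\ell$ and a constant $C$ such that, for all $r$,
\begin{equation}
d(p,r)\ge L+\ell\cdot(r-q)-CD(r\|q).
\end{equation}
The linear term has zero mean under $\nu$. For large $n$, the function $H(r)=(n-2C\sqrt n)D(r\|q)+1/n$ is positive, and $\log x\le x-1$ gives $D(\lambda\|\nu)+\langle H\rangle_\nu\ge1+\langle\log H\rangle_\lambda$. Testing $d_W$ with $\varphi=d(p,\cdot)$, we obtain
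\begin{align}
\cF\ge{}&2\sqrt nL+1-1/n\nonumber\\
&+\inf_r\bigl\{nD(p\|r)-2\sqrt n\,d(p,r)+\log H(r)\bigr\}.
\end{align}
If $d(p,r)\ge n^{-1/4}$, Eq.~(\ref{eq:Dd}) makes the expression in braces at least $\sqrt n/4-2n^{1/4}-\log n$ for large $n$. Otherwise $D(p\|r)=\frac12d^2[1+o(1)]$, so its first two terms sum to at least $-2-o(1)$, while $\log H=\log[nD(p\|q)]+o(1)$. This proves the lower bound. For the upper bound take
\begin{equation}
\lambda=\delta_{r},\quad\nu=\epsilon\delta_{r}+(1-\epsilon)\delta_{r'},\quad r'=\frac{q-\epsilon r}{1-\epsilon}, \label{eq:twoatom}
\end{equation}
with $\epsilon=1/[nD(p\|q)]$, and with $r$ on the geodesic from $p$ to $q$ at distance $2/\sqrt n$ from $p$. Up to $o(1)$, the four terms of $\cF$ are $\log[nD(p\|q)]$, $2\sqrt nL-4$, $2$, and $1$. Their sum is Eq.~(\ref{eq:large}).

The two leading terms have simple meanings. A strongly biased controller spends its own fuel, whereas a weakly biased one backtracks and makes the molecules dissipate at every step. Balancing these costs gives Machta's term $2\sqrt nL$. The logarithm is the price of making it unlikely, with probability of order $1/n$, that the readout finds the controller still at its start.

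To obtain Eq.~(\ref{eq:act}) we keep the term $n\Lambda_X$. The net currents of the molecule have total magnitude at least $v$, so the log-sum inequality gives the known speed limit $\Lambda_X\ge2v\,\mathrm{artanh}(v/A)$~\cite{lee,vs}. For $n=1$, equality is reached without a controller. Send the current $J_{ij}=(p_i-q_i)(q_j-p_j)/v$ from each state with $p_i>q_i$ to each state with $q_j>p_j$, using forward and backward jump numbers $\frac12(A/v\pm1)J_{ij}$ and rates $w_{ij}=\kappa\Phi_{ij}/q_i$.

\textit{Readout at a fixed time.}---The triangle inequality gives
\begin{equation}
L\le\sum_y\rho_T(y)\bigl[d(p,r_y)+d(r_y,r^T_y)+d(r^T_y,q)\bigr].
\end{equation}
Using Eq.~(\ref{eq:transport}) with $\varphi=d(p,\cdot)$, and then Eq.~(\ref{eq:Dd}), we find $L\le\sqrt{\Lambda_YV}+2\sqrt{\alpha_0}+2\sqrt\eta+2\sqrt{\alpha_T}$. The Cauchy--Schwarz inequality, Eq.~(\ref{eq:s}), and $\Lambda_Y\le\Sigma_Y$ then give
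\begin{equation}
L^2\le(\Sigma_Y+12)(s+2\eta). \label{eq:pre}
\end{equation}
The obstacle is $\eta$. It need not be small, since a molecule can remember the elapsed time in a way that the state of the controller does not reveal. We remove it in two steps.

First, we show that every chain with constant rates obeys
\begin{equation}
D(P_\tau\|\bar P)\le\tfrac12\log(4+\Sigma)+\tfrac13. \label{eq:avg}
\end{equation}
We compare the process with a slowed-down copy, as is done for finite-time uncertainty relations~\cite{lgu}. For $0<c<1$, let $G(t)=D(P_t\|P_{ct})$, which vanishes as $t\to0$. Write $\phi_{zz'}=P_t(z)R_{zz'}$, and let $u_{zz'}$ be the change of $\log(P_t/P_{ct})$ from $z$ to $z'$. The master equation gives
\begin{equation}
\dot G=\sum_{z,z'}\phi_{zz'}\bigl[(1-c)u_{zz'}-c(e^{u_{zz'}}-1-u_{zz'})\bigr].
\end{equation}
Orient each edge so that its fluxes satisfy $\phi\ge\phi'$. The edge contributes at most zero if $u\le0$. If $u>0$, it contributes at most
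\begin{equation}
(1-c)(\phi-\phi')u-\frac{c\phi u^2}{2}\le\frac{(1-c)^2}{2c}\frac{(\phi-\phi')^2}{\phi}.
\end{equation}
Since $(\phi-\phi')^2/\phi\le(\phi-\phi')\log(\phi/\phi')$, integration gives $D(P_\tau\|P_{c\tau})\le(1-c)^2\Sigma/2c$. For $\delta\le1/2$ we have $\bar P\ge\int_{1-\delta}^1P_{c\tau}\,dc$, so convexity gives $D(P_\tau\|\bar P)\le\log(1/\delta)+\delta^2\Sigma/3$. The choice $\delta=(4+\Sigma)^{-1/2}$ proves Eq.~(\ref{eq:avg}).

Second, we imagine attaching $j$ further copies of the molecule to the controller, as witnesses of its history. Conditioning on extra copies is an idea borrowed from the pinning lemma of inference and optimization~\cite{montanari,rt}. The controller and its witnesses form a new admissible controller, with distribution $P^{(j)}$. For the original molecule, $s$ and $q$ are unchanged. By subadditivity of entropy, the new controller produces an entropy of at most $\Sigma_Y+js$. Here $s\ge0$, because by the log-sum inequality the pair produces at least as much entropy as the controller alone. By the chain rule, the new value of $\eta$ is
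\begin{equation}
\eta_j=D\bigl(P^{(j+1)}_\tau\|\bar P^{(j+1)}\bigr)-D\bigl(P^{(j)}_\tau\|\bar P^{(j)}\bigr).
\end{equation}
The sum over $j=0,\dots,K-1$ telescopes. By Eq.~(\ref{eq:avg}), some $j<K$ therefore has $2\eta_j\le B/K$, where $B=1+\log(4+\Sigma_Y+Ks)$. Applying Eq.~(\ref{eq:pre}) to that controller, we arrive at
\begin{equation}
L^2\le(\Sigma_Y+Ks+12)(s+B/K) \label{eq:trade}
\end{equation}
for every integer $K\ge1$. This is a trade-off between the dissipation of any controller and that of a single molecule driven by it.

For $K\le n$, the loss can be written as
\begin{align}
\cW={}&(\Sigma_Y+Ks+12)+(n-K)(s+B/K)\nonumber\\
&-12-(n-K)B/K .
\end{align}
By Eq.~(\ref{eq:trade}), the first line is at least $2L\sqrt{n-K}$. Since $B\le1+\log(4+\cW)$, Eq.~(\ref{eq:nonasym}) follows. As $L\le\pi$, we may assume $\cW\le2\pi\sqrt n$. The choice $K=\lceil n^{3/4}\sqrt{\log n}\,\rceil$ then gives the lower bound in Eq.~(\ref{eq:fixed}).

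For the upper bound, take a chain of states $y=0,\dots,n$, started at $0$. Let $f=L/\sqrt n$ and $M=1/(1-e^{-f})\le1+1/f$. All forward rates are $k=n^3/\tau$. The backward rates are $ke^{-f}$, except for the rate $k'=(M-1)/\tau$ out of the last state.

The net current through each edge lies between $0$ and $1$. The last edge has at most $k'\tau=M-1$ backward jumps on average, and so at most $M$ forward jumps. Since $1+e^{-f}M=M$, downward induction gives the same bounds on every edge. The mean time spent outside the last state is thus at most $nM/k$. A birth-death chain started at its lowest state is stochastically increasing in time, so $1-\rho_\tau(n)\le nM/k\tau=O(n^{-3/2})$.

For $y<n$, place $\pi_y$ on the geodesic at distance $yL/n$ from $p$. The condition $\sum_y\rho_\tau(y)\pi_y=q$ then fixes $\pi_n=q+O(n^{-3/2})$. We have $\alpha_0=0$, $n\alpha_T=o(1)$, and
\begin{align}
nV&\le ML^2[1+O(n^{-1/2})]=\sqrt nL+O(1),\nonumber\\
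\Sigma_Y&\le nf+\log(k/k')+\log(n+1)\nonumber\\
&=\sqrt nL+O(\log n).
\end{align}
With Eq.~(\ref{eq:fast}), this completes the proof of Eq.~(\ref{eq:fixed}).

In a feed-forward network, the molecules have individual losses $s_a\ge0$. Put $Z_a=\Sigma_Y+s_1+\dots+s_a$, so that $Z_n=\cW$. Everything upstream of molecule $a$ is an admissible controller for it, with entropy production at most $Z_{a-1}$. We may again assume $\cW\le2\pi\sqrt n$, so all but $O(n^{7/8})$ molecules have $s_a\le n^{-3/8}$. For these, Eq.~(\ref{eq:trade}) with $K=\lceil n^{3/4}\rceil$ gives
\begin{equation}
L^2\le Z_{a-1}s_a+O(n^{3/8})s_a+O(n^{-1/4}\log n).
\end{equation}
Summing over them and using $\sum_aZ_{a-1}s_a\le\cW^2/2$ proves Eq.~(\ref{eq:ff}).

The absence of loops is essential. For large $n$, let $q'=q+(q-p)/(n-1)$, and apply the coupling of Ref.~\cite{ks} to all molecules as one system, with the target
\begin{equation}
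\Pi=\tfrac1n\,p^{\otimes n}+\bigl(1-\tfrac1n\bigr)q'^{\otimes n}.
\end{equation}
Each marginal of $\Pi$ is $q$. After complete relaxation the loss is $D(p^{\otimes n}\|\Pi)+D(\Pi\|q^{\otimes n})$. The first term is at most $\log n$, and by convexity the second is at most $D(p\|q)+(n-1)D(q'\|q)=O(1)$. In this machine the rates of every molecule depend on all the others. No bound that covers it, including that of Ref.~\cite{ss}, can yield the $\sqrt n$ law.

\textit{Two-State Model.}---For two states with probabilities $p:1-p$ and $q:1-q$,
\begin{equation}
L=2\bigl|\arcsin\sqrt q-\arcsin\sqrt p\,\bigr|.
\end{equation}
Near equilibrium, $\chi^2\simeq L^2\simeq2D(p\|q)$. Equation~(\ref{eq:small}) then says that direct coupling stays optimal at least until its total loss reaches about $2\beta^{-1}$. Far from equilibrium, with $p\to0$, direct coupling loses $-\log(1-q)$ per molecule. This diverges as $q\to1$, whereas $L$ never exceeds $\pi$.

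Consider the example of Ref.~\cite{ks}, in which the chemical potential is $20\beta^{-1}$ and the level spacing maximizes the gain. There $p\simeq e^{-17.06}$ and $q\simeq0.95$, so $D(q\|p)\simeq16.0$, $D(p\|q)\simeq3.0$, and $L\simeq2.69$. Equation~(\ref{eq:ks}) limits the efficiency to $0.84$.

Now let $n=100$ such molecules share a controller, with memoryless readout. The triangle inequality gives $d_W\ge L-\langle d(p,r)\rangle_\lambda-\langle d(r,q)\rangle_\nu$, and Eq.~(\ref{eq:Dd}) gives $nD-2\sqrt n\,d\ge-4$. Hence $\cW_n\ge2\sqrt nL-8$ for every $n$, which here is about $45.8$. In the other direction, Eq.~(\ref{eq:twoatom}) with $r=p$ and $\epsilon=1/300$ gives $\cF\simeq5.7+53.9+0+1.0=60.6$. The least loss per molecule thus falls from $3.0$ to between $0.45$ and $0.61$. The efficiency exceeds $0.96$, with the fuel of the controller included.

To summarize, the least loss of autonomous transduction depends on how the molecules are coupled. It is $nD(p\|q)$ for direct coupling, $2\sqrt nL$ to leading order for a shared catalyst, and of order $\sqrt n$ for networks without feedback loops. A loss as small as $O(\log n)$ is possible, but it requires such loops. Equation~(\ref{eq:exact}) gives the whole crossover between the first two regimes.

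Two questions remain open. At fixed time, we have not determined the correction to $2\sqrt nL$. For feed-forward networks, the optimal coefficient of $\sqrt nL$ lies between $\sqrt2$ and $2$. A value below $2$ would mean that the dissipation of upstream molecules can be reused to keep time for those downstream.

\end{document}
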